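# Fast Fréchet Distance Between a Curve and a Road Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matching a polygonal curve with $m$ vertices to a closest walk in a geometric graph of size $n$, under the Fréchet distance, takes roughly $mn$ time. We show that a $(1+\varepsilon)$-approximation takes near-linear time on a class of graphs in the plane that contains all low-density spanners, a standard model of road networks. The curve is arbitrary. We prove three results: (1) a data structure of size $O(n\log n)$ that answers approximate decision queries in $O(m\log^3 n)$ time and approximates the distance in $O(m\log^7(n+m))$ time, (2) a deterministic near-linear time construction of this structure, and (3) for graphs that only have low density, approximate decision queries in $\tilde O(mn^{2/3})$ time, with a matching conditional lower bound for combinatorial algorithms. The best previous structure for low-density spanners has size $\tilde O(n^{3/2})$ and query time $\tilde O(m\sqrt n)$.

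## 1 Introduction

A recorded vehicle trajectory is usually matched to a road map before it is analyzed. Under the Fréchet distance, this *map matching* problem asks for the walk in a geometric graph $G$ that is closest to a polygonal curve $Q$. The classical algorithm of Alt, Efrat, Rote and Wenk [1] takes $\tilde O(mn)$ time, where $n$ and $m$ are the sizes of $G$ and $Q$ and $\tilde O$ hides polylogarithmic factors. Maps are large, and many trajectories are matched to the same map. Our goal is to preprocess a realistic map in near-linear time and then spend polylogarithmic time on each edge of a trajectory.

### 1.1 Related Work

Alt and Godau [2] compute the Fréchet distance between two curves in near-quadratic time. Huang, Wang and Zhang [17] recently gave a constant-factor approximation in $O(n^{1+\varepsilon})$ time. Accurate answers in near-linear time are known only for restricted inputs. The starting point of this paper is the work of Gudmundsson, Mirzanezhad, Mohades and Wenk [13]. They store one curve in $O(n\log n)$ space and answer exact decision queries in $O(m\log^2 n)$ time, provided that both curves have long edges.

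Gudmundsson and Smid [15] answer $(3+\varepsilon)$-approximate queries on $c$-packed trees, again for long edges. A graph is *$c$-packed* if its length inside any disk of radius $r$ is at most $cr$. Chen et al. [8] gave a near-linear time approximation for low-density graphs and $c$-packed curves, along with experimental evidence that road networks have low density. Both papers ask for map matching in sublinear query time.

Gudmundsson, Seybold and Wong [14] achieved this for $c$-packed graphs, and proved a conditional lower bound for general planar graphs. However, a city grid is $c$-packed only for $c=\Omega(\sqrt n)$. Buchin, Buchin, Gudmundsson, Popov and Wong [6] therefore turned to low-density spanners, at the cost of a factor $\sqrt n$ in both space and query time. The recent algorithms of Deryckere et al. [10] and Conradi et al. [9] require the curve to be $c$-packed or of low density.

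### 1.2 Our Contribution

We remove the factor $\sqrt n$ from both bounds of [6] and make the preprocessing near-linear. The result holds for *tame* graphs, which include low-density spanners and connected $c$-packed graphs. The table gives the bounds for arbitrary query curves, with $\varepsilon$ and the graph parameters fixed.

| Graphs | Space | Preprocessing | Query |
|---|---|---|---|
| $c$-packed [14] | $O(n\log^2 n)$ | $\tilde O(n^2)$ | $\tilde O(m)$ |
| Low-density spanners [6] | $\tilde O(n^{3/2})$ | polynomial | $\tilde O(m\sqrt n)$ |
| **Tame (Theorem 17)** | $O(n\log n)$ | $\tilde O(n)$ | $\tilde O(m)$ |
| **Low density (Theorem 19, decision)** | $O(n^2)$ | polynomial | $\tilde O(mn^{2/3})$ |

In particular, the map matching distance of one arbitrary curve can be $(1+\varepsilon)$-approximated on a tame graph in $\tilde O(n+m)$ total time. All algorithms are deterministic, and no bound depends on the spread of the coordinates.

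Section 3 develops the structural tools and Section 4 the decision algorithm. Section 5 treats optimization and preprocessing. Section 6 studies low density alone.

## 2 Preliminaries

Let $G=(V,E)$ be a connected undirected graph with at least one edge, and let $n=|V|+|E|$. Its vertices are distinct points in the plane and its edges are segments. Edges may cross, but a crossing is not a junction. A *walk* is a nonempty sequence of vertices, consecutive ones adjacent, viewed as a polygonal curve.

We write $|xy|$ for Euclidean distance and $G[X]$ for the subgraph induced by the vertices in $X$. The closed disk with center $x$ and radius $r$ is $B=B(x,r)$, and $2B=B(x,2r)$. We use a real RAM with square roots and the usual constant-time operation that finds the smallest quadtree cell containing two points.

**Definition 1 (Tame Graph).** $G$ is *$c$-tame* if the following hold for every disk $B$ of radius $r>0$.

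- **(A1)** At most $c$ edges of length at least $r$ meet $B$.
- **(A2)** The vertices in $B$ lie in at most $c$ components of $G[2B]$.

Condition (A1) is called *$c$-low density*. A graph is a *$t$-spanner* if any two vertices $u,v$ are joined by a walk of length at most $t|uv|$.

**Observation 2.** A $\lambda$-low-density $t$-spanner is $O(\lambda+t^2)$-tame. A connected $c$-packed graph is $O(c)$-tame.

*Proof.* In a $t$-spanner, two vertices of $B$ at distance at most $r/t$ are connected inside $2B$. So $O(t^2)$ components meet $B$.

Now let $G$ be $c$-packed. Each edge counted in (A1) has length at least $r$ inside $2B$. If several components are counted in (A2), each contains the start of a path from $B$ to the outside of $2B$. Stopped at their first outside vertex, these paths are edge-disjoint, and each has length at least $r$ inside $2B$. The total length inside $2B$ is at most $2cr$. ∎

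Throughout, $0<\varepsilon\le 1/10$. The notation $O^*$ hides factors polynomial in $c$ and $1/\varepsilon$, and $\tilde O^*$ also hides polylogarithmic factors. By (A1), all degrees are at most $c$.

**Lemma 3 (Total Length).** Under (A1), any $M$ edges that meet a disk of radius $2r$ satisfy $\sum_e\min(1,|e|/r)=O(\sqrt{cM})$.

*Proof.* Suppose the $i$-th largest term equals $1/j$. The disk is covered by $O(j^2)$ disks of radius $r/j$, so $i=O(cj^2)$. Thus this term is $O(\sqrt{c/i})$. Sum over $i$. ∎

### 2.1 Fréchet Distance and Walks

A *matching* of two curves is a pair of continuous non-decreasing surjective reparametrizations. Its *width* is the largest distance between matched points. The Fréchet distance $\delta_F$ is the smallest width. We want to approximate
$$\delta^*(Q)=\min_\pi\delta_F(\pi,Q),$$
where $\pi$ ranges over all walks. The minimum exists because $\delta_F(\pi,Q)$ is one of finitely many critical values [2]. An *$\alpha$-approximate decision* for $\delta>0$ answers Yes if $\delta^*\le\delta$ and No if $\delta^*>\alpha\delta$.

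For $u,v\in U\subseteq V$ and points $a,b$, let $F_U(u,v;a,b)$ be the least Fréchet distance between the segment $ab$ and a walk from $u$ to $v$ in $G[U]$. It is $\infty$ if there is no such walk. Put $F=F_V$, so that $F\le F_U$. We use three elementary facts.

- **(F1)** $F_U(u,v;a,b)\ge\max(|ua|,|vb|)$, with equality if $u=v$ or $uv\in E$.
- **(F2)** $F_U(u,v;a',b')\le F_U(u,v;a,b)+\max(|aa'|,|bb'|)$.
- **(F3)** If $t\in ab$, then $F(u,w;a,b)\le\max\{F(u,v;a,t),F(v,w;t,b)\}$.

Points of $ab$ are ordered from $a$ to $b$. For a finite set $T\subseteq ab$ containing $a$ and $b$, let $\lfloor t\rfloor$ be the last point of $T$ not after $t$. This rounding is monotone and fixes $a$ and $b$.

**Lemma 4 (Time Set).** Let $0<\eta\le\delta$ and let $X$ be a finite point set. There is a *time set* $T\subseteq ab$ of $O(1+|X|\delta/\eta)$ points, containing $a$ and $b$, with two properties. Every $t\in ab$ within $2\delta$ of $X$ is within $\eta$ of $\lfloor t\rfloor$. Every disk of radius $2\delta$ contains $O(\delta/\eta)$ points of $T$.

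*Proof.* Project each point of $X$ to the line of $ab$. Take the points of $ab$ at signed distance $i\eta/2$ from the projection, for integers $|i|\le6\delta/\eta$, and add $a$. Sort these points. Scanning from $a$, discard each point closer than $\eta/2$ to the last point kept. Finally add $b$. Sampling and discarding each contribute at most $\eta/2$ to the rounding error. ∎

### 2.2 The Main Idea

We split $G$ recursively by axis-parallel rectangles. Every walk then decomposes into $O(\log n)$ pieces whose endpoint pairs come from a fixed set of $O^*(n\log n)$ pairs. This is the counting behind nested dissection [18] and customizable contraction hierarchies [11]. For each pair we tabulate $F$ on a grid, as Driemel and Har-Peled [12] do for a curve. Such tables for pairs involving separator vertices also underlie [14, 6].

A rectangle may cut about $\sqrt n$ edges, which is too many to examine. We keep two decompositions, rotated by $45^\circ$, so that in one of them the query segment is far from parallel to every rectangle side. A walk near the segment can then cross a side only within one disk of radius $O(\delta)$. By (A2), the crossings in that disk form $O^*(1)$ groups, and members of a group can be exchanged by a short detour. Since the Fréchet distance is a maximum, the errors of different detours do not add up along a walk.

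The same kind of search computes the tables of a region from those of its two parts. This gives the near-linear preprocessing time.

## 3 The Structure of Tame Graphs

### 3.1 Classes and Stations

We first group the vertices at all scales at once.

**Lemma 5 (Classes).** In $O(n\log n)$ time one can compute an ordering of $V$ and numbers $\rho(v)\in(0,\infty]$ with the following properties for every $\eta>0$. Call $v$ an *$\eta$-center* if $\rho(v)>\eta$. Cutting the ordering just before each center partitions $V$ into *$\eta$-classes*, each beginning with its center.

1. Every vertex is joined to the center $z$ of its class by a walk inside $B(z,\eta)$.
2. The centers in a disk $B$ of radius $\eta/250$ lie in different components of $G[2B]$.

The interval that forms the class of a given vertex can be found in $O(\log n)$ time.

*Proof.* Scale and translate so that $V\subset(0,1/4)^2$. For $j=0,1,2$, consider the nested grids with cell sides $w=1,\frac12,\frac14,\dots$, shifted by $(j/3,j/3)$. For fixed $w$, distinct parallel lines of the three grids are at least $w/3$ apart. Hence a set of diameter less than $w/3$ lies in a cell of one of them. This is Chan's shifting argument [7].

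The *$j$-weight* of an edge is the side of the smallest cell of grid $j$ containing both endpoints. It is at most $1$. We keep a union-find structure for each $j$ and insert the edges in batches $(w,j)$, in order of increasing weight $w$.

Initially every vertex is a center and has a list containing only itself. We maintain that each component of each structure contains at most one center. When an insertion joins components with centers $p$ and $q$, we append the list of $p$ to that of $q$, set $\rho(p)=9w$, and cease to regard $p$ as a center in all three structures. One center survives, and it gets $\rho=\infty$. Its list is the ordering. The $\eta$-classes are the lists after all batches with $w\le\eta/9$.

The centers of a vertex before and after batch $(w,j)$ are connected within one cell of side $w$. So the radius needed in property 1 grows by at most $\sqrt2\,w$ in that batch. The total is at most $3\sqrt2\cdot2\eta/9<\eta$.

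For property 2, note that there is only one center if $\eta\ge9$. Otherwise let $w\in(\eta/18,\eta/9]$ be a power of two. Then $2B$ has diameter less than $w/3$, so it lies in a cell of side $w$ of some grid $j$. Vertices connected in $G[2B]$ lie in one component of structure $j$, which contains at most one center.

The ends of a class are found in a balanced tree over the ordering that stores maxima of $\rho$. ∎

By property 1, two vertices of a class are joined by a walk that stays within $2\eta$ of either of them. Together with (F1), this gives:

- **(F4)** If $u,u'$ share an $\eta$-class, and so do $v,v'$, then $F(u',v';a,b)\le F(u,v;a,b)+2\eta$.

At scale $\eta$, an edge is *long* if its length exceeds $\eta$, and *short* otherwise. The *stations* of a disk $D=B(x,r)$ with $r\ge\eta$ are the classes whose center lies in $B(x,r+2\eta)$, together with the classes of the endpoints of long edges meeting $D$. Both endpoints of every edge meeting $D$ lie in stations of $D$.

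**Lemma 6 (Stations).** In a $c$-tame graph, $D$ has $O(c(r/\eta)^2)$ stations and meets $O(c(r/\eta)^2)$ long edges. A structure of size $O(n\log n)$, built in $\tilde O^*(n)$ time, lists both in $(cr/\eta)^{O(1)}\log^2n$ time.

*Proof.* The counts follow by covering with disks of radius $\eta/250$ and applying (A1), (A2) and Lemma 5. They also hold for the bounding square of the disk, so it suffices to report for a square and filter.

We use standard structures [4]. A range tree with priority search trees reports the points in a square whose priority exceeds $\eta$. This finds the centers. With lengths as priorities, it also finds the long edges that have an endpoint in the square.

Any other edge meeting the square crosses one of its sides. By (A1), each edge meets at most $c$ edges that are at least as long. So after finding all intersecting pairs, we can greedily split $E$ into $O(c)$ sets of disjoint segments. For each set, segment trees with range maxima of the lengths report the long edges crossing an axis-parallel segment. ∎

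### 3.2 A Separator Tree

A *terminal* of $U\subseteq V$ is a vertex of $U$ with a neighbor outside $U$. We write $\partial U$ for the set of terminals. Note that $\partial\{v\}=\{v\}$. The next proof adapts the familiar random-radius separator argument (see [16]) to rectangles.

**Lemma 7 (Separator Tree).** In $\tilde O^*(n)$ time one can build a binary tree of vertex sets with root $V$, singleton leaves and height $h=O(\log n)$. The children of an internal node $U$ are $U\cap R_U$ and $U\setminus R_U$ for an axis-parallel rectangle $R_U$, and
$$\sum_U|\partial U|^2=O(c^2n\log n).$$

*Proof.* Let $W\subseteq U$ with $|W|\ge2$. We first find a rectangle that has at most $9/10$ of $W$ on either side and cuts $O(c\sqrt{|U|})$ edges of $G[U]$.

Put $k=\lceil|W|/5\rceil$. Let $x_1,x_2$ be the $k$-th smallest and $k$-th largest $x$-coordinates in $W$, and define $y_1,y_2$ likewise. The box $[x_1,x_2]\times[y_1,y_2]$ contains at least $|W|-4(k-1)\ge\max(2,|W|/5)$ points of $W$. By symmetry, assume that its width $r>0$ is at least its height, and that its closed left half contains at least $|W|/10$ points.

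Enlarge this half by $s\in(0,r/2)$ on all four sides. The result excludes the at least $k$ points with $x\ge x_2$, so it is balanced. For uniformly random $s$, an edge $e$ is cut with probability at most $\min(1,2|e|/r)$, and only edges meeting a fixed disk of radius $2r$ can be cut. By Lemma 3, some $s$ cuts $O(c\sqrt{|U|})$ edges. The best $s$ is found by sorting.

At odd depths we use $W=\partial U$ if $|\partial U|\ge2$. In all other cases we use $W=U$. The height is then $O(\log n)$.

Let $b_i=(\sum|\partial U|^2)^{1/2}$, with the sum over the nodes at depth $i$. A terminal of a child is a terminal of its parent or an endpoint of a newly cut edge. The nodes at one depth are disjoint, so the triangle inequality gives
$$b_{i+1}\le\theta_i b_i+O(c\sqrt n),$$
where $\theta_i=1$ for even $i$ and $\theta_i=\sqrt{0.82}$ for odd $i$. Nodes with a single terminal are absorbed in the last term. Since $b_0=0$, we get $b_i=O(c\sqrt n)$ for all $i$. ∎

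A *shortcut* is an ordered pair of vertices, possibly equal, from $\partial U_1\cup\partial U_2$ for two siblings $U_1,U_2$. This union contains the terminals of their parent. By Lemma 7 there are $O(c^2n\log n)$ shortcuts.

### 3.3 Oblique Segments and Tables

A segment $ab$ with $b-a=(x,y)$ is *oblique* if $|x|\le3|y|$ and $|y|\le3|x|$. This includes the case $a=b$. Subsegments of an oblique segment are oblique.

Every segment is oblique in the standard coordinate frame or in the frame rotated by $45^\circ$. We build a separator tree and tables for each frame, and from now on describe only one.

**Observation 8 (Crossings).** Let $ab$ be oblique, let $0<\eta\le\delta$, and let $\mathcal A$ be a set of internal nodes. One can list $O(c|\mathcal A|(\delta/\eta)^2)$ classes, the *stations of $\mathcal A$*, with the following property. If a walk within Fréchet distance $\delta$ of $ab$ uses an edge between the two children of a node in $\mathcal A$, then both endpoints of that edge lie in stations.

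*Proof.* The edge meets one of the four lines bounding that node's rectangle, at a point within $\delta$ of $ab$. The sine of the angle between such a line and $ab$ is at least $1/\sqrt{10}$. So the point lies within $4\delta$ of the intersection of the two lines, or of $a$ if $a=b$. Apply Lemma 6 to these $4|\mathcal A|$ disks. ∎

**Definition 9 (Table).** Let $0<\gamma\le1/10$. A *table of resolution $\gamma$* for a pair $(p,q)$ consists of a value $\tau\ge F(p,q;p,q)$ and $O(\gamma^{-8})$ *entries* $(a',b',w)$, each with $w\ge F(p,q;a',b')$.

Given $\beta\ge1$, the table *accepts* $(a,b,\delta)$ if $|pa|,|qb|\le\delta$ and one of the following holds:

- $\tau\le\gamma\delta$;
- some entry has $|aa'|,|bb'|\le\gamma\delta$ and $w\le\beta\delta$.

The table has *quality $\beta$ on $U$* if it accepts whenever $ab$ is oblique, $\delta>0$ and $F_U(p,q;a,b)\le\delta$.

By (F2), acceptance implies $F(p,q;a,b)\le(\beta+\gamma)\delta$. Thus a table must recognize all good walks inside $U$, but the walks it certifies may leave $U$.

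**Lemma 10 (Tabulation).** Let $1\le\beta\le2$. Suppose that for any oblique $ab$ we can compute a value $w(a,b)$ with
$$F(p,q;a,b)\le w(a,b)\le\beta F_U(p,q;a,b).$$
Then $O(\gamma^{-8})$ such values give a table of resolution $\gamma$ and quality $\beta+2\gamma$ on $U$.

*Proof.* Let $q^*$ be a point nearest to $q$ such that $pq^*$ is oblique. Put $\omega=w(p,q^*)$ and $\tau=2\omega$. By (F1) we have $|qq^*|\le\omega$, so $\tau$ is valid by (F2).

If $\omega\in\{0,\infty\}$, store no entries. Otherwise put $g=\gamma\omega/32$. Store $(a',b',w(a',b'))$ for all oblique $a'b'$ with
$$a'\in p+g\mathbb Z^2,\qquad b'\in q^*+g\mathbb Z^2,\qquad |a'p|,|b'q^*|\le8\omega/\gamma.$$

Suppose that $ab$ is oblique and $F_U(p,q;a,b)\le\delta$. Then $|pa|,|qb|\le\delta$, so $p+(b-a)$ is within $2\delta$ of $q$. Hence $|qq^*|\le2\delta$ and $|bq^*|\le3\delta$. By (F2), $\omega\le4\beta\delta\le8\delta$. If $\tau\le\gamma\delta$ we are done, so assume $\delta<2\omega/\gamma$.

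Choose a lattice point $a'$ within $g$ of $a$. The oblique directions form four cones, whose half-angles have sine $1/\sqrt5$. The point $a'+(b-a)$ lies in such a cone with apex $a'$. Moving it by $2g$ in the direction of the bisector gives the center of a disk of radius $2g/\sqrt5>g/\sqrt2$ inside the cone. This disk contains a point $b'$ of $q^*+g\mathbb Z^2$.

Now $a'b'$ is oblique and $|aa'|,|bb'|\le4g\le\gamma\delta$. Also $|a'p|,|b'q^*|\le4\delta<8\omega/\gamma$, so this pair is stored. Its value is at most $\beta(1+\gamma)\delta\le(\beta+2\gamma)\delta$. ∎

## 4 The Decision Algorithm

The data structure consists of the structures of Lemmas 5–7, the terminals of each node sorted in the ordering of Lemma 5, and a table for each shortcut. These tables have resolution $\varepsilon$ and quality $1+3\varepsilon$ on $V$. They are stored in one matrix for each pair of siblings. The total size is $O^*(n\log n)$. We compute the tables in Section 5.

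### 4.1 A Single Segment

**Lemma 11 (Segment Test).** There is a procedure $\mathrm{Test}(u,v,a,b,\delta)$, running in $O^*(\log^3n)$ time, that answers Yes if $F(u,v;a,b)\le\delta$ and No if $F(u,v;a,b)>(1+9\varepsilon)\delta$.

*Proof.* If $u=v$, use (F1). Otherwise choose a frame in which $ab$ is oblique. Let $U_0=\{u\},U_1,\dots,U_s=\{v\}$ be the tree path between the two leaves, with their lowest common ancestor omitted. Consecutive nodes are siblings, or one is the parent of the other. So every pair in $\partial U_i\times\partial U_{i+1}$ is a shortcut.

Put $\eta=\varepsilon\delta$ and $\delta'=\delta+3\eta$. Let $\mathcal A$ be the set of proper ancestors of the two leaves. List the stations of $\mathcal A$ and compute a time set $T$ for their centers. For each $i$ and each station meeting $\partial U_i$, choose one terminal of $U_i$ in that station. Since classes are intervals, this takes one binary search.

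Form a directed graph on the triples $(i,z,t)$, where $z$ is a terminal chosen for $U_i$, $t\in T$ and $|zt|\le\delta'$. Draw an arc from $(i,z,t)$ to $(i+1,z',t')$ if $t\le t'$ and the table for $(z,z')$ accepts $(t,t',\delta')$. Answer Yes if there is a path from $(0,u,a)$ to $(s,v,b)$.

There are $O(\log n)$ layers of $O^*(\log n)$ nodes each, which gives the time bound. By (F3), a Yes implies
$$F(u,v;a,b)\le(1+4\varepsilon)\delta'\le(1+9\varepsilon)\delta.$$

Conversely, let $\pi$ be a walk from $u$ to $v$, matched to $ab$ with width at most $\delta$. Each $U_i$ contains exactly one of $u$ and $v$. If $u\in U_i$, let $p_i$ be the last vertex of the longest prefix of $\pi$ inside $U_i$. If $v\in U_i$, let $p_i$ be the first vertex of the longest suffix inside $U_i$.

The prefixes grow with $i$, the suffixes shrink, and no prefix overlaps a suffix. Hence $p_0,\dots,p_s$ occur in order along $\pi$. They are matched to points $a=t_0\le\dots\le t_s=b$.

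Each $p_i$ is an endpoint of an edge of $\pi$ with exactly one end in $U_i$. That edge joins the two children of a node in $\mathcal A$. So $p_i$ is a terminal of $U_i$ and lies in a station. Let $z_i$ be the terminal chosen there. Then $z_0=u$ and $z_s=v$, and (F2) and (F4) give
$$F(z_i,z_{i+1};\lfloor t_i\rfloor,\lfloor t_{i+1}\rfloor)\le\delta'.$$
Thus the nodes $(i,z_i,\lfloor t_i\rfloor)$ form a path, and the answer is Yes. ∎

### 4.2 More than One Segment

Let $Q$ have vertices $q_1,\dots,q_m$, with $m\ge2$. As in [14], we keep a few candidate positions near each $q_i$. Positions inside a long edge need separate treatment, because a walk cannot turn there.

Put $\eta=\varepsilon\delta$ and $\delta'=\delta+4\eta$, and define the following sets.

- $E_i$ contains both orientations of each long edge meeting $B(q_i,\delta)$.
- $A_i$ contains the endpoints of the edges in $E_i$ and the centers of the stations of $B(q_i,2\delta)$.
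- $T_i$ is a time set on $q_iq_{i+1}$ for the endpoints of the edges in $E_i\cup E_{i+1}$.

All have size $O^*(1)$. The algorithm computes sets $S_i\subseteq A_i$ of reachable vertices and, for some $e\in E_i$, an earliest reachable point $x_i(e)\in e$.

**Algorithm 1.** Let $S_1=A_1\cap B(q_1,\delta')$, and leave all $x_1(e)$ undefined. For $i=1,\dots,m-1$:

1. The *sources* are the pairs $(u,q_i)$ with $u\in S_i$, and the pairs $(\mathrm{head}(e),t)$ such that $x_i(e)$ is defined and $t\in T_i$ is within $\delta'$ of $\mathrm{head}(e)$.
2. A pair $(v,t')\in A_{i+1}\times T_i$ is *reached* if $\mathrm{Test}(u,v,t,t',\delta')$ answers Yes for some source $(u,t)$ with $t\le t'$.
3. Let $S_{i+1}$ be the set of all $v$ for which $(v,q_{i+1})$ is reached.
4. For each $e\in E_{i+1}$, let $I=e\cap B(q_{i+1},\delta)$. If some pair $(\mathrm{tail}(e),t')$ is reached, let $x_{i+1}(e)$ be the first point of $I$. Otherwise, if $x_i(e)$ is defined, let $x_{i+1}(e)$ be the first point of $I$ not before $x_i(e)$, if there is one.

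Answer Yes if $S_m\ne\emptyset$.

**Theorem 12 (Decision).** Algorithm 1 makes a $(1+17\varepsilon)$-approximate decision in $O^*(m\log^3n)$ time.

*Proof.* Each iteration makes $O^*(1)$ calls to Lemmas 6 and 11, which gives the time bound.

*Soundness.* Put $\delta''=(1+9\varepsilon)\delta'\le(1+17\varepsilon)\delta$. By induction, each vertex of $S_i$ ends a walk within Fréchet distance $\delta''$ of $q_1\dots q_i$. The same holds for each $x_i(e)$, for a walk followed by an initial part of $e$. Indeed, every piece that the algorithm appends is either certified by Test, or is a part of one edge matched linearly to a segment with both endpoint distances at most $\delta''$. So a Yes implies $\delta^*\le\delta''$.

*Completeness.* Let $\pi$ be matched to $Q$ with width at most $\delta$. We modify the matching on each short edge of $\pi$: the walk waits at the tail while $Q$ advances, and then crosses the edge while $Q$ waits. The width is now at most $\delta+\eta$.

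We can therefore choose points $y_1,\dots,y_m$ in order along $\pi$, with $y_i$ matched to $q_i$ and $y_1,y_m$ the ends of $\pi$. Each $y_i$ is either a vertex, or lies inside a long edge and within $\delta$ of $q_i$. We claim:

- if $y_i$ is a vertex, the center of its class belongs to $S_i$;
- if $y_i$ lies inside an oriented edge $e$, then $x_i(e)$ is defined and is not after $y_i$.

The claim holds for $i=1$. If $y_i$ and $y_{i+1}$ lie inside the same traversal of an edge, step 4 preserves it.

Otherwise let $u$ and $v$ be the first and last vertices of $\pi$ between $y_i$ and $y_{i+1}$, inclusive. The subwalk from $u$ to $v$ is matched to a subsegment $tt'$ of $q_iq_{i+1}$ with width at most $\delta+\eta$. If $y_i$ is a vertex, take $t=q_i$ and replace $u$ by its center. If $y_{i+1}$ is a vertex, take $t'=q_{i+1}$ and replace $v$ by its center.

By (F2) and (F4), $F(u,v;\lfloor t\rfloor,\lfloor t'\rfloor)\le\delta'$. The pair $(u,\lfloor t\rfloor)$ is a source by induction, so $(v,\lfloor t'\rfloor)$ is reached. Step 3 or step 4 now gives the claim for $i+1$. In particular $S_m\ne\emptyset$. ∎

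**Observation 13 (Recovering a Walk).** After a Yes, a walk within distance $\delta''$ of $Q$ can be found in $O^*(m+\sum_i k_i\log n)$ further time, where $k_i$ is the number of vertices within $\delta''$ of $q_iq_{i+1}$.

*Proof.* Tracing back gives at most one successful test $(u,v,t,t')$ for each query edge. For each, run Dijkstra's algorithm from $u$, labelling a vertex with the earliest point of $tt'$ at which it can be reached with width $\delta''$. An edge $xy$ offers $y$ the first point of $tt'\cap B(y,\delta'')$ that is not before the label of $x$. This is correct by convexity, and it labels at most $k_i$ vertices. ∎

## 5 Optimization and Preprocessing

### 5.1 Optimization

We use Megiddo's parametric search [19], in a form that does not require the answers to be monotone in $\delta$.

**Lemma 14 (Search).** Let $0\le f\le f'\le\infty$ and $\alpha\ge1$. Suppose a procedure with input $\delta>0$ runs in time $K$, answers Yes only if $f\le\alpha\delta$, and answers No only if $f'>\delta$. Suppose it branches on $\delta$ only through comparisons whose outcomes change at $O(1)$ computable values of $\delta$. If these comparisons form $D$ rounds, each determined by the outcomes of earlier rounds, then a value $w$ with $f\le w\le\alpha f'$ can be computed in $O(DK\log K)$ time.

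*Proof.* Maintain an open interval $(\ell,r)$, initially $(0,\infty)$, with $\ell\le f'$ and $f\le\alpha r$. We simulate the procedure for all $\delta\in(\ell,r)$ at once.

In each round, sort the breakpoints that lie in the interval and run the procedure at their median. A Yes replaces $r$ by the median, and a No replaces $\ell$. After $O(\log K)$ runs no breakpoint remains in the interval, so the round is resolved.

At the end, the answer is the same throughout $(\ell,r)$. If it is Yes, then $f\le\alpha\ell$ and we return $\alpha\ell$. If it is No, then $f'\ge r$ and we return $\alpha r$. ∎

All scales, radii and time points in our procedures are affine functions of $\delta$. So their comparisons are sign tests of polynomials of degree at most two. Step 4 of Algorithm 1 also compares the points where two circles of radius $\delta$ meet an edge. These comparisons have $O(1)$ breakpoints as well [2].

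**Theorem 15 (Optimization).** A value between $\delta^*(Q)$ and $(1+17\varepsilon)\delta^*(Q)$ can be computed in $O^*(m\log^7(n+m))$ time.

*Proof.* We reorder Algorithm 1. First compute $E_i,A_i,T_i$, all distance comparisons and all possible calls to Test, in parallel over $i$. This takes $O^*(\log^3n)$ rounds. Then, for each edge $e$ that occurs, sort the endpoints of its intervals $e\cap B(q_i,\delta)$ by a sorting network of depth $O(\log^2m)$. The rest of the algorithm needs no further comparisons involving $\delta$. Apply Lemma 14 with $f=f'=\delta^*$. ∎

### 5.2 Computing the Tables

One search of $G$ for each shortcut would take quadratic time in total. Instead we work upwards in the tree with temporary tables of resolution
$$\gamma=\varepsilon/(10h).$$

Call a node $U$ *$\beta$-prepared* if every ordered pair of its terminals has such a table of quality $\beta$ on $U$. We identify vertices with their positions in the ordering of Lemma 5, and store the tables of $U$ in range trees as points $(p,q,\tau)\in\mathbb R^3$ and $(p,q,a',b',w)\in\mathbb R^7$. One further range tree stores the oriented edges as points $(p,q)$.

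The range trees are needed because a detour within a class may leave $U$. Hence one terminal can no longer stand for its whole class, and we query all terminals of the class together.

**Lemma 16 (Gluing Lemma).** Let $U_1,\dots,U_k$ be disjoint $\beta$-prepared nodes with $O(h)$ proper ancestors in total, and let $X$ be their union. Let $u,v\in\bigcup_i\partial U_i$, and let $ab$ be oblique. In $\tilde O^*(1)$ time one can compute a value $w$ with
$$F(u,v;a,b)\le w\le(\beta+4\gamma)F_X(u,v;a,b).$$

*Proof.* We give a procedure that answers Yes if $F_X(u,v;a,b)\le\delta$, and only if $F(u,v;a,b)\le(\beta+4\gamma)\delta$. Lemma 14, with one comparison per round, then gives $w$.

Put $\eta=\gamma\delta$. List the stations of the set of proper ancestors, and add the classes of $u$ and $v$. Compute a time set $T$ for their centers. Form a directed graph on the pairs $(C,t)$, where $C$ is a listed class and $t\in T$ is within $\delta+2\eta$ of its center. For $t\le t'$, draw an arc from $(C,t)$ to $(C',t')$ if some $p\in C$ and $q\in C'$ satisfy one of the following:

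1. $pq$ is an edge.
2. A table for $(p,q)$ at some $U_i$ has $\tau\le\eta$.
3. Such a table has an entry $(a',b',w')$ with $\|a'-t\|_\infty\le2\eta$, $\|b'-t'\|_\infty\le2\eta$ and $w'\le\beta\delta$.

Answer Yes if there is a path from $(\mathrm{class}(u),a)$ to $(\mathrm{class}(v),b)$.

The graph has $\tilde O^*(1)$ nodes. Since classes are intervals, each arc is decided by $O(k)=O(h)$ orthogonal range emptiness queries. This proves the time bound.

*Soundness.* For an arc as above, $|pt|,|qt'|\le\delta+3\eta$. By (F1) and (F2), the three cases bound $F(p,q;t,t')$ by $\delta+3\eta$, $\delta+4\eta$ and $\beta\delta+3\eta$, respectively. At a node $(C,t)$, any two vertices of $C$ are joined by a walk within $\delta+3\eta$ of $t$. Concatenating these walks along the path gives $F(u,v;a,b)\le(\beta+4\gamma)\delta$.

*Completeness.* Take a walk from $u$ to $v$ in $G[X]$, matched to $ab$ with width at most $\delta$. Cut it into maximal pieces that each lie in one $U_i$, and the edges between these pieces. Each such edge joins the two children of a proper ancestor. So the endpoints of each piece are terminals of its node, and by Observation 8 they lie in listed classes.

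To an endpoint $p$ matched to $t$ we assign the pair $(\mathrm{class}(p),\lfloor t\rfloor)$. This is a node, since the center is within $\delta+2\eta$ of $\lfloor t\rfloor$. An edge between pieces gives an arc by case 1. For a piece matched to $tt'$, its table accepts $(t,t',\delta)$. Rounding moves $t$ and $t'$ by at most $\eta$, so case 2 or case 3 gives an arc. Hence the answer is Yes. ∎

We can now prove the main result.

**Theorem 17 (Map Matching on Tame Graphs).** For a $c$-tame graph of size $n$, a data structure of size $O^*(n\log n)$ can be built deterministically in $n(c\varepsilon^{-1}\log n)^{O(1)}$ time. For any polygonal curve $Q$ with $m$ vertices, it makes a $(1+\varepsilon)$-approximate decision in $O^*(m\log^3n)$ time, and it computes a $(1+\varepsilon)$-approximation of $\delta^*(Q)$ in $O^*(m\log^7(n+m))$ time.

*Proof.* We make every node of height $j$ $(1+6\gamma j)$-prepared. A leaf $\{v\}$ needs only the table with $\tau=0$.

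Let $U$ have height $j\ge1$. Its terminals are terminals of its children. Lemma 16, applied to the two children, supplies the values required by Lemma 10 with factor $1+6\gamma(j-1)+4\gamma\le2$. The resulting tables have quality $1+6\gamma j$ on $U$.

Next consider a shortcut $(u,v)$. Take the leaves $\{u\}$ and $\{v\}$, together with all nodes that hang off the union of their paths to the root. These nodes partition $V$. So Lemma 16 approximates $F(u,v;a,b)$ within a factor of $1+6\gamma h+4\gamma\le1+\varepsilon$. Lemma 10, now with resolution $\varepsilon$, gives a table of quality $1+3\varepsilon$ on $V$. When all shortcuts have been processed, we discard the temporary tables.

By Lemma 7 we compute $O^*(n\log n)$ tables in all, each in $\tilde O^*(1)$ time. Building the range trees costs another polylogarithmic factor. The query bounds follow from Theorems 12 and 15, after replacing $\varepsilon$ by $\varepsilon/17$. ∎

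## 6 Low Density Alone

We now drop (A2). We first show that polylogarithmic time per query edge is then unlikely, and afterwards give a sublinear bound.

### 6.1 Necessity of the Assumption

**Theorem 18 (Simulating Automata).** Fix $\alpha\ge1$ and $0<\zeta\le2/3$. Suppose that $\alpha$-approximate decisions on connected graphs of constant density take $O(mn^{2/3-\zeta})$ time after polynomial preprocessing. Then one can decide in $k^{O(1)}+O(mk^{2-3\zeta})$ time whether a nondeterministic automaton with $k$ states accepts a binary word of length $m$.

*Proof.* We start with a directed *template*. It has an entry edge from $(-1,1)$ to the origin $o$ and an exit edge from $o$ to $(1,-1)$. It also has two cycles $\Gamma_0,\Gamma_1$ through $o$, namely the boundaries of $[0,k]^2$ and $[-k,0]^2$, divided into unit edges.

Put $s=1/(50\alpha)$. For each template vertex $z$ and each $1\le i\le3k$, place a node $(z,i)$ at $z+(is/k)(1,1)$. A *strand* $i\to i'$ on a template edge $zz'$ is the undirected segment between $(z,i)$ and $(z',i')$. Number the states $1,\dots,k$, and add the following strands.

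- The entry edge has $i\to i$ for the initial state $i$. The exit edge has $i\to i$ for each accepting state $i$.
- The first edge of $\Gamma_\sigma$ has $i\to i$ for $i\le k$. Its last edge has $k+i\to i$ for $i\le k$. All its other edges have $i\to i$ for $i\le2k$.
- For each state $j$, the $(j+1)$-st edge $zz'$ of $\Gamma_\sigma$ also has $2k+i\to k+i$ for every transition $(j,\sigma,i)$. At $z$ we add the path $(z,j),(z,2k+1),\dots,(z,3k)$.

A forward trip around $\Gamma_\sigma$ can lead from $(o,j)$ to $(o,i)$ exactly when $(j,\sigma,i)$ is a transition.

Subdivide all segments, at distinct points, into edges of length $\Theta(s/k)$, and keep the component of the entry strand. The graph has size $O(k^3)$. Near any point it consists of $O(1)$ families of parallel segments with spacing $\Omega(s/k)$. So it has constant density.

For a word $\sigma_1\dots\sigma_m$, let $Q$ follow the entry edge, then $\Gamma_{\sigma_1},\dots,\Gamma_{\sigma_m}$, and then the exit edge. It has $O(m)$ vertices. An accepting run gives a walk within distance $3\sqrt2\,s<5s$ of $Q$.

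Conversely, consider a walk within distance $1/5$ of $Q$. It starts on the entry strand and ends on an exit strand. When it visits a node $(z,i)$, the curve $Q$ is in $B(z,0.3)$. While it is on a strand of $zz'$, the curve $Q$ enters no such disk other than those of $z$ and $z'$. Since $Q$ never reverses, the walk crosses exactly one strand, forwards, for each cycle edge that $Q$ traverses. It therefore describes an accepting run.

As $5s\alpha<1/5$, one decision with $\delta=5s$ settles acceptance. ∎

Under the combinatorial clique hypothesis, for no fixed $b,\xi>0$ can a combinatorial algorithm decide acceptance in $O((mk^2)^{1-\xi})$ time when $m=k^b$ [5, Section 1.2]. Here "combinatorial" has its usual informal meaning of avoiding fast matrix multiplication. Choosing $b$ large absorbs the preprocessing in Theorem 18. So under this hypothesis, such algorithms cannot achieve an exponent below $2/3$.

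### 6.2 A Matching Upper Bound

**Theorem 19 (Low-Density Graphs).** For a connected graph satisfying (A1), a data structure of size $O^*(n^2)$ can be built in polynomial time that makes $(1+\varepsilon)$-approximate decisions in $\tilde O^*(mn^{2/3})$ time.

*Proof.* *Counting centers.* Let $B$ be a disk of radius $r=\eta/250$, and suppose that $2B$ contains $N$ vertices. If $B$ contains several $\eta$-centers, they lie in different components of $G[2B]$. As in Observation 2, they start edge-disjoint paths that leave $2B$. Each path contributes at least $1$ to the sum in Lemma 3, and together they use at most $cN$ edges. So $B$ contains $O(1+c\sqrt N)$ centers. The reporting structures of Lemma 6 remain valid and take $\tilde O^*(1)$ time per reported item.

*The structure.* In both frames we store a table of resolution $\varepsilon$ and quality $1+2\varepsilon$ on $V$ for every pair of vertices. For this, $F$ is computed exactly by Lemma 14 and the search in Observation 13.

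Let $H_\eta$ be the graph on the $\eta$-classes in which two classes are adjacent if a short edge joins them. It changes at only $O(n)$ values of $\eta$. With $L=\lceil\log_2n\rceil$, we store the greedy $2L$-spanner of each version [3]. In this subgraph, classes adjacent in $H_\eta$ are at most $2L$ steps apart. Its girth exceeds $2L$, so any $k$ classes span $O(k)$ of its edges.

*Reduction to a set query.* We run Algorithm 1. The sets $E_i$ and $T_i$ still have size $O^*(1)$, while $|A_i|=O^*(\sqrt n)$. We perform step 2 separately for each of the $O^*(1)$ pairs $t\le t'$.

It thus suffices to solve the following problem in $\tilde O^*(n^{2/3})$ time. We are given $ab$, $\delta$, and two sets $S,S'$ of $O^*(\sqrt n)$ vertices. We must report every $v\in S'$ with $\min_{u\in S}F(u,v;a,b)\le\delta$, and only vertices for which this minimum is at most $(1+O(\varepsilon))\delta$.

*The search graph.* Put $\eta=\varepsilon\delta/(8L)$ and $R=\lceil n^{1/3}\rceil$. Place points $s_0=a,s_1,\dots$ along $ab$ at spacing $\delta$, ending with $b$. Let $D_l=B(s_l,3\delta)$, and call the first $R$ and the last $R$ of these disks *active*.

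If $N_l$ vertices lie within $7\delta$ of $s_l$, then $\sum_lN_l=O(n)$. The square of side $8\delta$ around $s_l$ contains $\tilde O^*(1+\sqrt{N_l})$ centers. By the Cauchy–Schwarz inequality, the active disks have $\tilde O^*(R+\sqrt{Rn})=\tilde O^*(n^{2/3})$ stations in total.

If some disk is inactive, let $D_i$ have the fewest stations among the first $R$ disks, and $D_j$ among the last $R$. Each has $\tilde O^*(n^{1/3})$ stations.

Take a time set for the centers of all stations of active disks. The nodes are the pairs $(C,t)$ of such a station and a time within $(1+\varepsilon)\delta$ of its center. For $t\le t'$, draw an arc from $(C,t)$ to $(C',t')$ in each of the following cases:

1. $C=C'$, or they are joined by a long edge meeting an active disk.
2. They are adjacent in the spanner, and their centers lie in a common active disk.
3. They are stations of $D_i$ and $D_j$, respectively, and the table for their centers accepts $(t,t',(1+\varepsilon)\delta)$.

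In case 2, all neighbors of a class centered in $D_l$ are centered within $4\delta$ of $s_l$. So the sparsity of the spanner bounds the cost of scanning the adjacency lists. The whole graph is therefore built in $\tilde O^*(n^{2/3})$ time. We search it from all nodes $(\mathrm{class}(u),a)$ with $u\in S$, and report $v\in S'$ if $(\mathrm{class}(v),b)$ is found.

*Correctness.* Each arc and each detour within a class has width at most $(1+O(\varepsilon))\delta$. Soundness follows as in Lemma 16.

For completeness, take a walk from $u\in S$ to $v$, matched to $ab$ with width at most $\delta$. If some disk is inactive, let $p$ be the last vertex at or before a point matched to $s_i$, and let $q$ be the first vertex at or after a point matched to $s_j$. These lie in stations of $D_i$ and $D_j$. By (F2) and (F4), the subwalk from $p$ to $q$ gives an arc of type 3.

Every remaining edge is matched to a part of $ab$ covered by active disks. A long edge gives an arc of type 1. For a short edge matched to $tt'$, follow its spanner path at time $\lfloor t\rfloor$ and then wait until $\lfloor t'\rfloor$. Each step moves the center by at most $3\eta$. So all centers on the path are within $\delta+2\eta+6L\eta\le(1+\varepsilon)\delta$ of $\lfloor t\rfloor$, and they lie in one active disk. The required nodes and arcs exist, and $v$ is reported.

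Rescaling $\varepsilon$ completes the proof. ∎

## 7 Discussion and Future Work

On low-density spanners, and more generally on tame graphs, approximate map matching needs only near-linear preprocessing and polylogarithmic time per query edge. No condition on the query curve or on its edge lengths is required. With low density alone, the cost per query edge is $\tilde O(n^{2/3})$, and this is conditionally optimal for combinatorial algorithms.

We have not optimized the powers of $c$ and $1/\varepsilon$, or the power of $\log n$ in the preprocessing time. They are large, and a practical implementation would need to reduce them. Two further questions remain. Can the query time of Theorem 19 be achieved in near-linear space? And does Theorem 17 extend to a realistic class of directed graphs, so that one-way streets are covered?

## References

1. H. Alt, A. Efrat, G. Rote, C. Wenk. Matching planar maps. *J. Algorithms*, 2003.
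2. H. Alt, M. Godau. Computing the Fréchet distance between two polygonal curves. *Int. J. Comput. Geom. Appl.*, 1995.
3. I. Althöfer, G. Das, D. Dobkin, D. Joseph, J. Soares. On sparse spanners of weighted graphs. *Discrete Comput. Geom.*, 1993.
4. M. de Berg, O. Cheong, M. van Kreveld, M. Overmars. *Computational Geometry: Algorithms and Applications*. Springer, 3rd edition, 2008.
5. K. Bringmann, A. Grønlund, M. Künnemann, K. G. Larsen. The NFA acceptance hypothesis: Non-combinatorial and dynamic lower bounds. *TheoretiCS*, 2024.
6. K. Buchin, M. Buchin, J. Gudmundsson, A. Popov, S. Wong. Map-matching queries under Fréchet distance on low-density spanners. *SoCG*, 2024.
7. T. M. Chan. Approximate nearest neighbor queries revisited. *Discrete Comput. Geom.*, 1998.
8. D. Chen, A. Driemel, L. J. Guibas, A. Nguyen, C. Wenk. Approximate map matching with respect to the Fréchet distance. *ALENEX*, 2011.
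9. J. Conradi, I. van der Hoog, F. Uldahl, E. Rotenberg. Tight Fréchet bounds for λ-low-density curves. arXiv:2604.24135, 2026.
10. L. Deryckere, J. Gudmundsson, A. van Renssen, S. Wong. Approximate map matching under realistic assumptions. arXiv:2611.28495, 2026.
11. J. Dibbelt, B. Strasser, D. Wagner. Customizable contraction hierarchies. *ACM J. Exp. Algorithmics*, 2016.
12. A. Driemel, S. Har-Peled. Jaywalking your dog: Computing the Fréchet distance with shortcuts. *SIAM J. Comput.*, 2013.
13. J. Gudmundsson, M. Mirzanezhad, A. Mohades, C. Wenk. Fast Fréchet distance between curves with long edges. arXiv:1710.10521, 2017.
14. J. Gudmundsson, M. P. Seybold, S. Wong. Map matching queries on realistic input graphs under the Fréchet distance. *ACM Trans. Algorithms*, 2024.
15. J. Gudmundsson, M. Smid. Fast algorithms for approximate Fréchet matching queries in geometric trees. *Comput. Geom.*, 2015.
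16. S. Har-Peled, K. Quanrud. Approximation algorithms for polynomial-expansion and low-density graphs. *SIAM J. Comput.*, 2017.
17. H. Huang, Z. Wang, S. Zhang. Constant approximation of Fréchet distance in near-linear time. arXiv:2611.00240, 2026.
18. R. J. Lipton, D. J. Rose, R. E. Tarjan. Generalized nested dissection. *SIAM J. Numer. Anal.*, 1979.
19. N. Megiddo. Applying parallel computation algorithms in the design of serial algorithms. *J. ACM*, 1983.
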